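\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qf}{\mathrm{qf}}
\newcommand{\gi}{\mathrm{gi}}
\newcommand{\ent}{\mathfrak{s}}

\begin{document}

\title{Maximum Entropy and Approach to Equilibrium for Free Fermions without Decay of Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
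\maketitle

\begin{abstract}
Experiments with cold atoms indicate that an isolated, nearly free quantum gas forgets its initial state, except for the occupations of its modes. In 1972, Lanford and Robinson proved such a statement for free fermions with square integrable truncated correlations. They showed that the limit, a quasi-free state, maximizes the mean entropy at given two-point function, and left open whether it is the only maximizer. We prove that it is, in every dimension and for every two-point function on the lattice. Moreover, the entropy deficit bounds the squared difference of local expectation values. We also remove the decay hypothesis from the convergence theorem: under a dispersive free dynamics, every translation-invariant state converges, every ergodic state has a quasi-free limit, and the limit has strictly larger entropy unless the state was stationary. Both results extend to the continuum Fermi gas. The tools are a Bogoliubov-type inequality for generating functions, valid in all quasi-free states, an approximate form of Wick's rule, and the mean ergodic theorem.
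\end{abstract}

\tableofcontents

\section{Introduction}

A quantum gas with many conserved quantities is not expected to relax to a thermal state. In 2006, one-dimensional atomic clouds were seen to keep a non-thermal momentum distribution after thousands of collisions \cite{KWW}. Later experiments observed relaxation to a generalized Gibbs ensemble \cite{Langen} and the decay of non-Gaussian correlations \cite{Schweigler}. The usual explanation has two parts. The state converges to a Gaussian, or \emph{quasi-free}, state, and this state is singled out by having the largest entropy compatible with the conserved quantities.

For free fermions, both parts were studied by Lanford and Robinson \cite{LR72}. They proved convergence for translation-invariant states with square integrable truncated correlations. They also proved that the limit maximizes the mean entropy among translation-invariant states with the same two-point function, and suggested that there is no other maximizer. Two questions remained:
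\begin{itemize}
\item[(Q1)] Is the maximizer of the mean entropy always unique?
\item[(Q2)] Does convergence require any decay of the initial correlations?
\end{itemize}

In finite volume, (Q1) is settled by strict concavity of the entropy. The mean entropy is affine, however, and uniqueness amounts to the absence of a phase transition. Jak\v{s}i\'{c}, Pillet and Szczepanek \cite{JPS} recently proved it when the momentum distribution has an absolutely convergent Fourier series and lies strictly between $0$ and $1$. The maximizer is then the equilibrium state of a summable interaction, and the thermodynamic formalism applies. This excludes, for instance, the discontinuous distributions of current-carrying steady states \cite{AP}.

The literature on (Q2) includes the early papers \cite{HKK,Sukhov} and the more recent work on ``Gaussification'' \cite{CE,GKFGE,GEF,MS}. All convergence theorems that we know for general non-Gaussian initial states assume a quantitative decay of correlations. For the place of these questions in the general problem of approach to equilibrium, see \cite{JPT,JPS2}.

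We prove that the maximizer is always unique and that no decay is needed for convergence.

Our solution of (Q1) starts from the method of Aza, Bru, de Siqueira Pedra and Ratsimanetrimanana \cite{ABPR}. They show that current densities of disordered free fermions concentrate exponentially fast in the volume. Their main estimate on generating functions is the Bogoliubov-type inequality
\begin{equation}
\left\vert \partial _{s}\ln \mathrm{tr}\left( C\e^{H_{s}}\right) \right\vert \leq \sup_{|u|\leq 1/2}\left\Vert \e^{uH_{s}}\left( \partial _{s}H_{s}\right) \e^{-uH_{s}}\right\Vert ,\qquad C>0,  \label{source}
\end{equation}
which goes back to \cite[Lemma 3.6]{LRB}. It reduces a generating function to the imaginary-time evolution of a perturbation. In \cite{ABPR} it is combined with Combes--Thomas estimates, for bilinear observables at positive temperature. We need observables of any degree, in states for which no such estimate holds. We therefore apply the mechanism behind (\ref{source}) to one fermion field $\gamma_\alpha$ at a time and add the results in square. For any quasi-free state $\varrho$ and any sum $K=\sum_x A_x$ of even local observables, this gives
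\begin{equation*}
\left\vert \partial _{s}\ln \varrho \left( \e^{sK}\right) -\varrho (K)\right\vert ^{2}\leq \mathrm{const}\cdot s^{2}\sum_{x}\Vert A_{x}\Vert ^{2}\sum_{\alpha }\sup_{|u|\leq 1/2}\left\Vert \e^{usK}[K,\gamma _{\alpha }]\e^{-usK}\right\Vert ^{2}.
\end{equation*}
The right-hand side does not depend on $\varrho$. Spatial decay is replaced by the fact that the two-point operator is a contraction, that is, by the Pauli principle. Exponential concentration follows, and with it the answer to (Q1).

Concentration and transport inequalities are known for determinantal measures \cite{PP}, for quantum product states and states with short-range correlations \cite{Anshu,KS,DMTL}, and for faithful quasi-free states in terms of state-dependent Lipschitz norms \cite{CM,RD}. The passage from concentration to a bound by the relative entropy is that of \cite{BG}. Its use for uniqueness of classical equilibrium states appears in \cite{CR}.

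The inequality above rests on the observation that a vector which is almost annihilated by the annihilation operators almost obeys Wick's rule. For (Q2) we use the same algebra without generating functions. We show that \emph{every} translation-invariant state has local approximate annihilation operators, in a weak sense. Their construction is a graded version of Holevo's commutation operator \cite{Holevo}. A classical precedent for Gaussian limits without mixing rates is \cite{PW}.

The main results are Corollary \ref{cor:unique}, which answers (Q1), and Theorem \ref{thm:approach}, which answers (Q2). The first is deduced from Theorem \ref{thm:gen} on generating functions. The material is arranged as follows:
\begin{itemize}
\item Section \ref{sec:setup} introduces the algebra, the states and the dynamics.
\item Section \ref{sec:main} states the results and derives their consequences, including one for weakly interacting fermions.
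\item Section \ref{sec:proofs} contains the technical work: Sections \ref{sec:prelim}--\ref{sec:bog} for generating functions, and Sections \ref{sec:annih}--\ref{sec:erg} for the long-time limit.
\item Appendix \ref{app:entropy} collects standard facts on entropy. Appendix \ref{app:cont} transfers the results to the continuum.
\end{itemize}

\begin{notation}\mbox{}\newline
We write $[X,Y]\doteq XY-YX$ and $\{X,Y\}\doteq XY+YX$. Scalar products are antilinear in the first argument. The torus $\T^{d}\doteq \R^{d}/2\pi \Z^{d}$ carries its normalized Haar measure $\dd k$. Convergence of states is always in the weak$^{\ast }$ sense.
\end{notation}

\section{Setup of the Problem\label{sec:setup}}

We consider fermions on $\Z^{d}$ with $\nu$ internal states per site, where $d,\nu \in \mathbb{N}$. Self-adjoint generators are used, so that pairing terms need no separate treatment.

\subsection{Algebraic Setting}

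\noindent\underline{(i):} For $\Lambda \subset \Z^{d}$, put $\mathfrak{L}_{\Lambda }\doteq \Lambda \times \{1,\ldots ,2\nu \}$ and $\mathfrak{L}\doteq \mathfrak{L}_{\Z^{d}}$. The CAR algebra $\U$ is the $C^{\ast }$-algebra generated by self-adjoint elements $\gamma _{\alpha }$, $\alpha \in \mathfrak{L}$, with $\{\gamma _{\alpha },\gamma _{\alpha ^{\prime }}\}=2\delta _{\alpha ,\alpha ^{\prime }}$. The usual annihilation operators are $a_{x,j}\doteq (\gamma _{x,2j-1}+i\gamma _{x,2j})/2$. For $f\in \mathfrak{h}\doteq \ell ^{2}(\mathfrak{L})$, the field
\begin{equation*}
B(f)\doteq \sum_{\alpha \in \mathfrak{L}}f(\alpha )\gamma _{\alpha }
\end{equation*}
satisfies $\Vert B(f)\Vert \leq \sqrt{2}\Vert f\Vert $. Complex conjugation of vectors and operators refers to the canonical basis $\{\mathfrak{e}_{\alpha }\}$ of $\mathfrak{h}$.\medskip

\noindent\underline{(ii):} Let $\U_{\Lambda }$ be generated by $\gamma _{\alpha }$, $\alpha \in \mathfrak{L}_{\Lambda }$. For finite $\Lambda $ it is a full matrix algebra, and its elements are called \emph{local}. An element is \emph{even} or \emph{odd} according to its sign under the automorphism $\gamma _{\alpha }\mapsto -\gamma _{\alpha }$. Two elements with disjoint supports commute if one is even and anticommute if both are odd.

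Let $\Lambda _{r}\doteq \{-r,\ldots ,r\}^{d}$, $r\in\mathbb{N}$. An \emph{$r$-local family} is a family $(A_{x})_{x\in \Lambda }$, with $\Lambda $ finite, of even self-adjoint elements $A_{x}\in \U_{x+\Lambda _{r}}$ with $\Vert A_{x}\Vert \leq 1$. They need not be translates of each other.\medskip

\noindent\underline{(iii):} Translations act by $\chi _{x}(\gamma _{y,j})\doteq \gamma _{x+y,j}$, and $E$ denotes the compact convex set of translation-invariant states. These states are even, i.e., they vanish on odd elements (Lemma \ref{lem:odd}).

In the GNS representation $(\mathcal{H}_{\omega },\pi _{\omega },\Omega _{\omega })$ of $\omega \in E$, translations are implemented by unitaries $U_{x}$ fixing $\Omega _{\omega }$. The state is \emph{ergodic} if the only vectors fixed by all $U_{x}$ are the multiples of $\Omega _{\omega }$. The ergodic states are the extreme points of $E$, and each $\omega \in E$ has a decomposition
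\begin{equation}
\omega =\int \sigma \ \mathfrak{p}_{\omega }(\dd\sigma )  \label{decomp}
\end{equation}
with a probability measure $\mathfrak{p}_{\omega }$ carried by ergodic states \cite[Section 4.3 and Example 5.2.21]{BR}. Correlations of an ergodic state need not tend to zero at large distances.

\subsection{Quasi-Free States and Entropy}

\noindent\underline{(i):} The \emph{two-point operator} $C_{\omega }$ of a state $\omega $ is defined by
\begin{equation*}
\omega (\gamma _{\alpha }\gamma _{\alpha ^{\prime }})=2\langle \mathfrak{e}_{\alpha },C_{\omega }\mathfrak{e}_{\alpha ^{\prime }}\rangle .
\end{equation*}
It satisfies $0\leq C_{\omega }\leq 1$ and $C_{\omega }+\overline{C_{\omega }}=1$. An even state $\varrho $ is \emph{quasi-free} if it obeys Wick's rule: for even $m$ and any fields $B_{l}=B(f_{l})$,
\begin{equation}
\varrho (B_{1}\cdots B_{m})=\sum_{l=2}^{m}(-1)^{l}\varrho (B_{1}B_{l})\,\varrho (B_{2}\cdots B_{l-1}B_{l+1}\cdots B_{m}).  \label{wick}
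\end{equation}
Every operator with the two properties above belongs to exactly one quasi-free state \cite{Araki}.

With any state $\omega $ we associate two quasi-free states. The state $\omega ^{\qf}$ has the same two-point operator as $\omega $. The \emph{gauge-invariant} state $\omega ^{\gi}$ agrees with $\omega $ on all $a_{x,j}^{\ast }a_{y,j^{\prime }}$ and vanishes on all $a_{x,j}a_{y,j^{\prime }}$.\medskip

\noindent\underline{(ii):} For finite $\Lambda $, let $\omega _{\Lambda }$ be the restriction of $\omega $ to $\U_{\Lambda }$. We write $S(\omega _{\Lambda })$ for its von Neumann entropy and $S(\omega _{\Lambda }|\varrho _{\Lambda })\geq 0$ for its entropy relative to $\varrho _{\Lambda }$. The \emph{mean entropy}
\begin{equation*}
\ent(\omega )\doteq \lim_{L\rightarrow \infty }|\Lambda _{L}|^{-1}S(\omega _{\Lambda _{L}}),\qquad \omega \in E,
\end{equation*}
exists and is bounded, affine and upper semicontinuous \cite{AM}. In particular, its value at the barycenter of a probability measure on $E$ equals its integral.

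\subsection{Free Dynamics\label{sec:dyn}}

\noindent\underline{(i):} Let $\hat{f}(k)\doteq \sum_{x}\e^{-ik\cdot x}f(x,\cdot )\in \mathbb{C}^{2\nu }$. A bounded translation-invariant operator on $\mathfrak{h}$ multiplies $\hat{f}$ by a bounded measurable matrix function, its \emph{symbol}, which we denote by the same letter. Fix such an operator $h$ with $h=h^{\ast }=-\overline{h}$. Then $\e^{ith}$ is real and unitary, and
\begin{equation*}
\tau _{t}(B(f))\doteq B(\e^{ith}f),\qquad t\in \R,
\end{equation*}
defines a group of automorphisms of $\U$. A state is \emph{stationary} if it is invariant under this group.

Some hypothesis on $h$ is necessary, since nothing relaxes when $h=0$. For $q\in \T^{d}$, define a self-adjoint operator on the space $L^{2}(\T^{d};\mathbb{C}^{2\nu \times 2\nu })$ of matrix functions by
\begin{equation*}
(\mathcal{L}_{q}Y)(k)\doteq h(k+q)Y(k)-Y(k)h(k).
\end{equation*}

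\begin{definition}[Dispersive dynamics]\label{def:disp}\mbox{}\newline
The operator $h$ is dispersive if $\mathcal{L}_{q}$ has purely absolutely continuous spectrum for every $q\neq 0$, and the same is true of $\mathcal{L}_{0}$ on the orthogonal complement of its kernel.
\end{definition}

For $\omega \in E$, the two-point operator of $\omega \circ \tau _{t}$ has the symbol $\e^{-it\mathcal{L}_{0}}C_{\omega }$. If $h$ is dispersive, the Riemann--Lebesgue lemma shows that this symbol converges weakly, as $|t|\rightarrow \infty $, to
\begin{equation}
C_{\omega }^{+}(k)\doteq \sum_{\mu \in \mathrm{spec}\,h(k)}P_{\mu }(k)C_{\omega }(k)P_{\mu }(k),  \label{pinch}
\end{equation}
where $P_{\mu }(k)$ are the eigenprojections of $h(k)$. The quasi-free state with two-point operator $C_{\omega }^{+}$ is denoted by $\omega ^{+}$. It is stationary, and it is the generalized Gibbs state associated with $\omega $.\medskip

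\noindent\underline{(ii):} The basic example is a single band ($\nu =1$) with dispersion relation $\varepsilon :\T^{d}\rightarrow \R$ and no pairing. Up to a constant change of basis, $h(k)=\mathrm{diag}(\varepsilon (k),-\varepsilon (-k))$. We call $\varepsilon $ \emph{non-resonant} if the functions
\begin{equation}
k\mapsto \varepsilon (k+q)-\varepsilon (k)\quad (q\neq 0),\qquad k\mapsto \varepsilon (k+q)+\varepsilon (-k)\quad (q\in \T^{d})  \label{nonres}
\end{equation}
have absolutely continuous distributions under $\dd k$. Then $h$ is dispersive and $\omega ^{+}=\omega ^{\gi}$. For real analytic $\varepsilon $, it suffices that none of these functions be constant. An example is $\varepsilon (k)=\sum_{i}(\cos k_{i}+\kappa \cos 2k_{i})$ with $\kappa \neq 0$.\medskip

\noindent\underline{(iii):} Nearest-neighbor hopping, $\varepsilon (k)=-2\sum_{i}\cos k_{i}$, is also covered. The only constant function in (\ref{nonres}) is the second one at $q=(\pi ,\ldots ,\pi )$, and it vanishes. Regard cubes of side two as the sites of a new lattice. The new $\mathcal{L}_{q}$ is unitarily equivalent to the direct sum of the old $\mathcal{L}_{q^{\prime }}$ with $2q^{\prime }=q$, so $h$ becomes dispersive. For this model, ergodicity thus refers to the translations in $(2\Z)^{d}$.

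\section{Main Results\label{sec:main}}

We begin with the estimate on generating functions. Translation invariance plays no role in it.

\begin{theorem}[Generating functions in quasi-free states]\label{thm:gen}\mbox{}\newline
For each $r\in \mathbb{N}$ there is a constant $D_{r}\in (0,\infty )$, depending only on $r$, $d$ and $\nu $, with the following property. For every quasi-free state $\varrho $, every $r$-local family $(A_{x})_{x\in \Lambda }$ with sum $K$, and all $|s|\leq 1/D_{r}$,
\begin{equation*}
\ln \varrho \left( \e^{sK}\right) \leq s\varrho (K)+D_{r}s^{2}\sum_{x\in \Lambda }\Vert A_{x}\Vert ^{2}.
\end{equation*}
\end{theorem}

\begin{proof}
Integrate the bound of Corollary \ref{cor:deriv} from $0$ to $s$.
\end{proof}

\begin{corollary}[Exponential concentration of macroscopic observables]\label{cor:conc}\mbox{}\newline
In the setting of Theorem \ref{thm:gen}, let $\mathfrak{m}$ be the distribution of $|\Lambda |^{-1}(K-\varrho (K))$ in the state $\varrho $. For all $\eta >0$,
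\begin{equation*}
\mathfrak{m}\left( \R\setminus (-\eta ,\eta )\right) \leq 2\exp \left( -\frac{\eta ^{2}|\Lambda |}{4D_{r}}\right) .
\end{equation*}
\end{corollary}

\begin{proof}
The left-hand side vanishes if $\eta >2$. Otherwise apply the exponential Markov inequality with $s=\pm \eta /(2D_{r})$.
\end{proof}

Thermal states of disordered free fermions remain quasi-free when driven by electromagnetic fields. In the model of \cite{ABPR}, Corollary \ref{cor:conc} therefore applies to the full current density, uniformly in time, field strength and temperature. It is only an upper bound, whereas \cite{ABPR} proves a large deviation principle for the linear response current.

Theorem \ref{thm:gen} has the following dual form.

\begin{theorem}[Relative entropy controls local expectation values]\label{thm:transport}\mbox{}\newline
Let $\varrho $ be a quasi-free state, $\omega $ any state and $(A_{x})_{x\in \Lambda }$ an $r$-local family. For any finite $\Lambda ^{\prime }\supset \Lambda +\Lambda _{r}$,
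\begin{equation*}
\sum_{x\in \Lambda }|\omega (A_{x})-\varrho (A_{x})|^{2}\leq 4D_{r}\,S(\omega _{\Lambda ^{\prime }}|\varrho _{\Lambda ^{\prime }}).
\end{equation*}
\end{theorem}

\begin{proof}
Put $\theta _{x}\doteq (\omega (A_{x})-\varrho (A_{x}))/2\in \lbrack -1,1]$. The family $(\theta _{x}A_{x})_{x\in \Lambda }$ is $r$-local, and its sum $K$ satisfies $\omega (K)-\varrho (K)=2\sum_{x}\theta _{x}^{2}$. By (\ref{variational}) and Theorem \ref{thm:gen} with $s=1/D_{r}$,
\begin{equation*}
S(\omega _{\Lambda ^{\prime }}|\varrho _{\Lambda ^{\prime }})\geq s\omega (K)-\ln \varrho \left( \e^{sK}\right) \geq (2s-D_{r}s^{2})\sum_{x}\theta _{x}^{2}=D_{r}^{-1}\sum_{x}\theta _{x}^{2}.
\end{equation*}
\end{proof}

We can now answer (Q1).

\begin{corollary}[Uniqueness of the entropy maximizer]\label{cor:unique}\mbox{}\newline
Let $\omega \in E$ and $\varrho \in \{\omega ^{\qf},\omega ^{\gi}\}$. For every even self-adjoint $A\in \U_{\Lambda _{r}}$ with $\Vert A\Vert \leq 1$,
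\begin{equation*}
|\omega (A)-\varrho (A)|^{2}\leq 4D_{r}\left( \ent(\varrho )-\ent(\omega )\right) .
\end{equation*}
In particular, $\ent(\omega )<\ent(\varrho )$ unless $\omega =\varrho $.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:transport} to $(\chi _{x}(A))_{x\in \Lambda _{L-r}}$ with $\Lambda ^{\prime }=\Lambda _{L}$. Both states are translation-invariant, so Lemma \ref{lem:pyth} gives
\begin{equation*}
|\Lambda _{L-r}|\,|\omega (A)-\varrho (A)|^{2}\leq 4D_{r}\left( S(\varrho _{\Lambda _{L}})-S(\omega _{\Lambda _{L}})\right) .
\end{equation*}
Divide by $|\Lambda _{L}|$ and let $L\rightarrow \infty $. The last assertion holds because even states are determined by their values on even local elements.
\end{proof}

\begin{remark}[Disordered media]\mbox{}\newline
Let $\omega $ be a random state whose law is translation-invariant. Taking expectations in the same proof gives
\begin{equation*}
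\mathbb{E}\left[ |\omega (A)-\omega ^{\qf}(A)|^{2}\right] \leq 4D_{r}\liminf_{L\rightarrow \infty }|\Lambda _{L}|^{-1}\mathbb{E}\left[ S(\omega _{\Lambda _{L}}^{\qf})-S(\omega _{\Lambda _{L}})\right] .
\end{equation*}
Hence $\omega $ is almost surely quasi-free if its entropy deficit per site vanishes.
\end{remark}

We turn to the dynamics and to (Q2).

\begin{theorem}[Approach to equilibrium]\label{thm:approach}\mbox{}\newline
Let $h$ be dispersive. For every $\omega \in E$,
\begin{equation*}
\lim_{|t|\rightarrow \infty }\omega \circ \tau _{t}=\omega ^{\infty }\doteq \int \sigma ^{+}\ \mathfrak{p}_{\omega }(\dd\sigma ).
\end{equation*}
In particular, every ergodic state $\omega $ converges to the quasi-free state $\omega ^{+}$.
\end{theorem}

\begin{proof}
Let $\omega $ be ergodic. By (\ref{pinch}), the two-point functions of $\omega \circ \tau _{t}$ converge to those of $\omega ^{+}$. Proposition \ref{prop:wick} and induction on $m$ extend this to products $B(f_{1})\cdots B(f_{m})$ with $m$ even and $f_{l}$ finitely supported. Products of odd length have expectation zero in all these states. Since the products span a dense subspace of $\U$, we get $\omega \circ \tau _{t}\rightarrow \omega ^{+}$. The general case follows from (\ref{decomp}) by dominated convergence.
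\end{proof}

No time average is taken in Theorem \ref{thm:approach}. It gives no rate of convergence, in contrast to \cite{GKFGE,GEF}, where exponential clustering is assumed. Together with Corollary \ref{cor:unique}, it shows that the generalized Gibbs states exhaust the ergodic stationary states and that relaxation always produces entropy:

\begin{corollary}[Stationary states and strict increase of entropy]\label{cor:H}\mbox{}\newline
Let $h$ be dispersive and $\omega \in E$.\newline
\emph{(i)} If $\omega $ is stationary, it is a mixture of stationary quasi-free states in $E$. If it is also ergodic, it is quasi-free.\newline
\emph{(ii)} If $\omega $ is not stationary, then $\ent(\omega ^{\infty })>\ent(\omega )$.
\end{corollary}

\begin{proof}
A stationary state equals its limit, which gives (i).

For (ii), let $\sigma $ be ergodic. By (\ref{pinch}), $C_{\sigma }^{+}(k)$ is the mean of finitely many unitary conjugates of $C_{\sigma }(k)$, one of which is $C_{\sigma }(k)$ itself. The function $Y\mapsto -\mathrm{Tr}\,Y\ln Y$ is strictly concave and unitarily invariant. By (\ref{szego}), $\ent(\sigma ^{\qf})<\ent(\sigma ^{+})$ unless $\sigma ^{\qf}=\sigma ^{+}$. Corollary \ref{cor:unique} then gives $\ent(\sigma )<\ent(\sigma ^{+})$ unless $\sigma =\sigma ^{+}$. If $\omega $ is not stationary, the states with $\sigma \neq \sigma ^{+}$ have positive $\mathfrak{p}_{\omega }$-measure. Integration yields (ii).
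\end{proof}

The two answers also give information on interacting fermions. For an even self-adjoint local element $V$ and local $X$, put $\delta _{V}(X)\doteq i\sum_{x}[\chi _{x}(V),X]$. If $h$ has finite range and $\delta _{0}$ is the generator of $\tau $, then $\delta _{0}+\lambda \delta _{V}$ generates a dynamics $\tau ^{(\lambda )}$, and the local elements form a core of its generator \cite{AM,BR}. The direct comparison of $\tau ^{(\lambda )}$ with $\tau $ by Lieb--Robinson bounds is limited to times $t\ll \lambda ^{-1/(d+1)}$. Generalized Gibbs states survive much longer:

\begin{corollary}[Persistence under weak interactions]\label{cor:weak}\mbox{}\newline
Consider a single band whose dispersion relation is a non-resonant trigonometric polynomial. For every gauge-invariant quasi-free state $\varrho \in E$, every $T>0$ and every $A\in \U$,
\begin{equation*}
\lim_{\lambda \downarrow 0}\ \sup_{0\leq t\leq T/\lambda }\left\vert \varrho \circ \tau _{t}^{(\lambda )}(A)-\varrho (A)\right\vert =0.
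\end{equation*}
\end{corollary}

\begin{proof}
Take $\lambda _{n}\downarrow 0$ and $0<t_{n}\leq T/\lambda _{n}$ such that $\omega _{n}\doteq \varrho \circ \tau _{t_{n}}^{(\lambda _{n})}$ converges to some $\omega \in E$. By compactness, it suffices to prove $\omega =\varrho $. Lemma \ref{lem:conserv} and upper semicontinuity give $\ent(\omega )\geq \ent(\varrho )$. By Corollary \ref{cor:unique}, it remains to show that $\omega ^{\gi}=\varrho $.

Let $Q$ be the real or imaginary part of $a_{0,1}^{\ast }a_{y,1}$. The free dynamics conserves $\sigma (Q)$ for all $\sigma \in E$, so $\sigma (\delta _{0}(Q))=0$. Translation invariance also gives $\sigma (\delta _{V}(Q))=-\sigma (\delta _{Q}(V))$. Therefore,
\begin{equation}
\omega _{n}(Q)-\varrho (Q)=-\lambda _{n}t_{n}\,\bar{\omega}_{n}(\delta _{Q}(V)),\qquad \bar{\omega}_{n}\doteq \frac{1}{t_{n}}\int_{0}^{t_{n}}\varrho \circ \tau _{t}^{(\lambda _{n})}\,\dd t.  \label{drift}
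\end{equation}
If $(t_{n})$ has a bounded subsequence, this gives $\omega (Q)=\varrho (Q)$.

Otherwise $t_{n}\rightarrow \infty $. Let $\bar{\omega}$ be a limit point of $(\bar{\omega}_{n})$. For local $X$,
\begin{equation*}
|\bar{\omega}_{n}(\delta _{0}(X)+\lambda _{n}\delta _{V}(X))|\leq 2\Vert X\Vert /t_{n},
\end{equation*}
so $\bar{\omega}$ is stationary for $\tau $. By Theorem \ref{thm:approach}, it is a mixture of gauge-invariant quasi-free states in $E$. Each of them is invariant under the single-band dynamics generated by $\delta _{Q}$. Hence $\bar{\omega}(\delta _{Q}(V))=0$. Since $\lambda _{n}t_{n}\leq T$, (\ref{drift}) again gives $\omega (Q)=\varrho (Q)$.
\end{proof}

The expected lifetime is the kinetic time $\lambda ^{-2}$, which this argument does not reach.

\section{Technical Proofs\label{sec:proofs}}

\subsection{Preliminary Estimates\label{sec:prelim}}

Two classical locality estimates are needed; compare \cite[Theorem 6.2.4 and Example 5.2.21]{BR}. Throughout, $v\doteq |\Lambda _{r}|$.

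\begin{lemma}[Small imaginary times]\label{lem:imag}\mbox{}\newline
Let $K$ be the sum of an $r$-local family. For $y\in \Z^{d}$, $X\in \U_{y+\Lambda _{r}}$ and $|u|\leq 1/(4v^{2})$,
\begin{equation*}
\Vert \e^{uK}X\e^{-uK}\Vert \leq 2\Vert X\Vert .
\end{equation*}
\end{lemma}

\begin{proof}
Expand in multiple commutators. The term $[A_{x_{p}},\ldots ,[A_{x_{1}},X]\ldots ]$ has norm at most $2^{p}\Vert X\Vert $. Since the $A_{x}$ are even, it vanishes unless each box $x_{i}+\Lambda _{r}$ meets one of the $i$ preceding boxes, $y+\Lambda _{r}$ included. This leaves at most $iv^{2}$ choices for $x_{i}$. The series is thus bounded by $\sum_{p\geq 0}(2v^{2}|u|)^{p}\Vert X\Vert $.
\end{proof}

\begin{lemma}[Sums of odd elements]\label{lem:odd}\mbox{}\newline
Let $G_{1},\ldots ,G_{2\nu }$ be odd local elements. The map
\begin{equation}
f\mapsto G(f)\doteq \sum_{(x,j)\in \mathfrak{L}}f(x,j)\chi _{x}(G_{j})  \label{Gf}
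\end{equation}
extends from finitely supported $f$ to a bounded linear map from $\mathfrak{h}$ to $\U$. Every $\omega \in E$ is even.
\end{lemma}

\begin{proof}
We have $\Vert G(f)\Vert ^{2}\leq \Vert \{G(f)^{\ast },G(f)\}\Vert $. The anticommutator $\{\chi _{x}(G_{j})^{\ast },\chi _{y}(G_{j^{\prime }})\}$ vanishes for large $|x-y|$, so the right-hand side is at most a constant times $\Vert f\Vert ^{2}$. In particular, the average of $\chi _{x}(G_{1})$ over $x\in \Lambda _{L}$ tends to zero in norm, whence $\omega (G_{1})=0$.
\end{proof}

We will also use twice the following identity, valid for any operators $Y,B_{2},\ldots ,B_{m}$ when $m$ is even:
\begin{equation}
\{Y,B_{2}\cdots B_{m}\}=\sum_{l=2}^{m}(-1)^{l}B_{2}\cdots B_{l-1}\{Y,B_{l}\}B_{l+1}\cdots B_{m}.  \label{leibniz}
\end{equation}

\subsection{Approximate Vacua\label{sec:vac}}

Fix a quasi-free state $\varrho $, and write $C\doteq C_{\varrho }$ and $C_{\alpha \alpha ^{\prime }}\doteq \langle \mathfrak{e}_{\alpha },C\mathfrak{e}_{\alpha ^{\prime }}\rangle $. Let $\mathcal{F}$ be the fermionic Fock space over $\mathfrak{h}$, with vacuum $\Omega $. Denote by $b_{\alpha }$ the annihilation operator of the vector $(2C)^{1/2}\mathfrak{e}_{\alpha }$, so that
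\begin{equation*}
\{b_{\alpha },b_{\alpha ^{\prime }}\}=0,\qquad \{b_{\alpha },b_{\alpha ^{\prime }}^{\ast }\}=2C_{\alpha \alpha ^{\prime }},\qquad b_{\alpha }\Omega =0.
\end{equation*}
Because $C+\overline{C}=1$, the assignment $\gamma _{\alpha }\mapsto b_{\alpha }+b_{\alpha }^{\ast }$ defines a representation of $\U$ on $\mathcal{F}$. We omit it from the notation. Then
\begin{equation}
\{b_{\alpha },\gamma _{\alpha ^{\prime }}\}=2C_{\alpha \alpha ^{\prime }}=\varrho (\gamma _{\alpha }\gamma _{\alpha ^{\prime }}).  \label{bgamma}
\end{equation}

\begin{lemma}[Approximate Wick rule]\label{lem:vac}\mbox{}\newline
Let $Z\subset \Z^{d}$ be finite and non-empty, and put $n\doteq 2\nu |Z|$. For every unit vector $\psi \in \mathcal{F}$ and every even $A\in \U_{Z}$,
\begin{equation*}
|\langle \psi ,A\psi \rangle -\varrho (A)|\leq 2^{n}n!\,\Vert A\Vert \max_{\alpha \in \mathfrak{L}_{Z}}\Vert b_{\alpha }\psi \Vert .
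\end{equation*}
In particular, $\langle \Omega ,A\Omega \rangle =\varrho (A)$.
\end{lemma}

\begin{proof}
Call the maximum $\eta $. For even $m$, let $e_{m}$ be the largest value of the left-hand side when $A$ is a product of $m$ generators of $\U_{Z}$. Thus $e_{0}=0$. Write such a product as $\gamma _{\alpha }X$. Then
\begin{equation*}
\langle \psi ,\gamma _{\alpha }X\psi \rangle =\langle \psi ,\{b_{\alpha },X\}\psi \rangle +\langle b_{\alpha }\psi ,X\psi \rangle -\langle \psi ,Xb_{\alpha }\psi \rangle .
\end{equation*}
Each of the last two terms has modulus at most $\eta $. By (\ref{leibniz}) and (\ref{bgamma}), the first term is the right-hand side of (\ref{wick}), with the products of length $m-2$ evaluated in $\psi $ instead of $\varrho $. Hence $e_{m}\leq 2\eta +(m-1)e_{m-2}$, and so $e_{m}\leq m!\,\eta $.

The $2^{n}$ ordered products of distinct generators are unitary and form an orthonormal basis of $\U_{Z}$ for the normalized trace. An even $A$ is therefore a combination of those of even length, with coefficients of modulus at most $\Vert A\Vert $.
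\end{proof}

\subsection{Bogoliubov-Type Inequality for Generating Functions\label{sec:bog}}

Let $K$ be the sum of an $r$-local family $(A_{x})_{x\in \Lambda }$. As in \cite{ABPR}, the derivative of the generating function is an expectation value in a symmetrically tilted state:
\begin{equation}
\partial _{s}\ln \varrho \left( \e^{sK}\right) =\langle \psi _{s},K\psi _{s}\rangle ,\qquad \psi _{s}\doteq \frac{\e^{sK/2}\Omega }{\Vert \e^{sK/2}\Omega \Vert }.  \label{tilt}
\end{equation}
This state is in general not quasi-free, because $K$ need not be bilinear. We show that $\psi _{s}$ is nevertheless an approximate vacuum. Define
\begin{equation*}
\mathbf{N}(s)\doteq \bigg( \sum_{\alpha \in \mathfrak{L}}\ \sup_{|u|\leq 1/2}\left\Vert \e^{usK}[K,\gamma _{\alpha }]\e^{-usK}\right\Vert ^{2}\bigg) ^{1/2}.
\end{equation*}
Only finitely many terms are non-zero, since $K$ is even and local.

\begin{proposition}[Bogoliubov-type inequality]\label{prop:bog}\mbox{}\newline
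Let $n\doteq 2\nu v$. For every quasi-free state $\varrho $ and all $s\in \R$,
\begin{equation*}
\left\vert \partial _{s}\ln \varrho \left( \e^{sK}\right) -\varrho (K)\right\vert \leq 2^{n-1}n!\sqrt{v}\ |s|\,\mathbf{N}(s)\Big( \sum_{x\in \Lambda }\Vert A_{x}\Vert ^{2}\Big) ^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
\underline{Step 1:} The rows of $C$ are square summable. By (\ref{bgamma}), the bounded operator $b_{\alpha }-\sum_{\alpha ^{\prime }}C_{\alpha \alpha ^{\prime }}\gamma _{\alpha ^{\prime }}$ anticommutes with every generator of $\U$. It thus commutes with the even element $\e^{sK/2}$. As $b_{\alpha }\Omega =0$,
\begin{equation*}
b_{\alpha }\e^{sK/2}\Omega =[b_{\alpha },\e^{sK/2}]\Omega =\sum_{\alpha ^{\prime }}C_{\alpha \alpha ^{\prime }}[\gamma _{\alpha ^{\prime }},\e^{sK/2}]\Omega .
\end{equation*}
The operator $C\otimes 1$ is a contraction on $\ell ^{2}(\mathfrak{L};\mathcal{F})$. Therefore,
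\begin{equation*}
\sum_{\alpha }\Vert b_{\alpha }\e^{sK/2}\Omega \Vert ^{2}\leq \sum_{\alpha }\Vert \lbrack \gamma _{\alpha },\e^{sK/2}]\Omega \Vert ^{2}.
\end{equation*}
By Duhamel's formula,
\begin{equation*}
\lbrack \e^{sK/2},\gamma _{\alpha }]=s\bigg( \int_{0}^{1/2}\e^{usK}[K,\gamma _{\alpha }]\e^{-usK}\,\dd u\bigg) \e^{sK/2}.
\end{equation*}
Combining the last two displays gives
\begin{equation}
\sum_{\alpha \in \mathfrak{L}}\Vert b_{\alpha }\psi _{s}\Vert ^{2}\leq \frac{s^{2}}{4}\mathbf{N}(s)^{2}.  \label{few}
\end{equation}

\noindent\underline{Step 2:} Apply Lemma \ref{lem:vac} to each $A_{x}$, and then the Cauchy--Schwarz inequality:
\begin{equation*}
|\langle \psi _{s},K\psi _{s}\rangle -\varrho (K)|\leq 2^{n}n!\Big( \sum_{x\in \Lambda }\Vert A_{x}\Vert ^{2}\Big) ^{1/2}\Big( \sum_{x\in \Lambda }\ \sum_{\alpha \in \mathfrak{L}_{x+\Lambda _{r}}}\Vert b_{\alpha }\psi _{s}\Vert ^{2}\Big) ^{1/2}.
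\end{equation*}
Each $\alpha $ occurs at most $v$ times in the double sum. The claim follows from (\ref{tilt}) and (\ref{few}).
\end{proof}

\begin{corollary}[Derivative of generating functions]\label{cor:deriv}\mbox{}\newline
There is $D_{r}\in (0,\infty )$, depending only on $r$, $d$ and $\nu $, such that, for $|s|\leq 1/D_{r}$,
\begin{equation*}
\left\vert \partial _{s}\ln \varrho \left( \e^{sK}\right) -\varrho (K)\right\vert \leq D_{r}|s|\sum_{x\in \Lambda }\Vert A_{x}\Vert ^{2}.
\end{equation*}
\end{corollary}

\begin{proof}
Let $|s|\leq 1/(2v^{2})$. The commutator $[K,\gamma _{\alpha }]$ is the sum of the at most $v$ terms $[A_{x},\gamma _{\alpha }]$ with $\alpha \in \mathfrak{L}_{x+\Lambda _{r}}$. Each lies in $\U_{x+\Lambda _{r}}$ and has norm at most $2\Vert A_{x}\Vert $. By Lemma \ref{lem:imag},
\begin{equation*}
\mathbf{N}(s)^{2}\leq \sum_{\alpha }\Big( \sum_{x:\ \alpha \in \mathfrak{L}_{x+\Lambda _{r}}}4\Vert A_{x}\Vert \Big) ^{2}\leq 16vn\sum_{x\in \Lambda }\Vert A_{x}\Vert ^{2}.
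\end{equation*}
By Proposition \ref{prop:bog}, we may take $D_{r}\doteq 2^{n+1}n!\,v\sqrt{n}$, which exceeds $2v^{2}$.
\end{proof}

\subsection{Annihilation Operators for Arbitrary Invariant States\label{sec:annih}}

In Section \ref{sec:vac}, Wick's rule came from replacing the product $\gamma _{\alpha }X$ by the anticommutator $\{b_{\alpha },X\}$. An approximate replacement of this kind exists in every translation-invariant state. Its error involves only
\begin{equation*}
\Vert \hat{f}\Vert _{\infty }\doteq \operatorname*{ess\,sup}_{k\in \T^{d}}\Vert \hat{f}(k)\Vert _{\mathbb{C}^{2\nu }},
\end{equation*}
a norm that the free dynamics conserves.

\begin{proposition}[Approximate annihilation operators]\label{prop:annih}\mbox{}\newline
Let $\omega \in E$ and $\eta >0$. There are odd local elements $G_{1},\ldots ,G_{2\nu }$ such that, with the notation (\ref{Gf}),
\begin{equation}
\left\vert \omega (B(f)X)-\omega (\{G(f),X\})\right\vert \leq \eta \,\Vert \hat{f}\Vert _{\infty }\Vert X\Vert   \label{annih}
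\end{equation}
for all odd $X\in \U$ and all $f\in \mathfrak{h}$ with $\Vert \hat{f}\Vert _{\infty }<\infty $.
\end{proposition}

\begin{proof}
On odd elements, consider the positive semidefinite form
\begin{equation*}
\langle X,Y\rangle _{\mathcal{K}}\doteq \omega (X^{\ast }Y+YX^{\ast }).
\end{equation*}
Dividing by the null space and completing gives a Hilbert space $\mathcal{K}$. Since $\Vert X\Vert _{\mathcal{K}}\leq \sqrt{2}\Vert X\Vert $, the odd local elements are dense in $\mathcal{K}$. The translations $\chi _{x}$ induce a unitary representation $(R_{x})_{x\in \Z^{d}}$ on $\mathcal{K}$.

For odd $X$, we have $|\omega (\gamma _{0,j}X)|\leq \omega (X^{\ast }X)^{1/2}\leq \Vert X\Vert _{\mathcal{K}}$. The Riesz theorem provides $\xi _{j}\in \mathcal{K}$ with $\omega (\gamma _{0,j}X)=\langle \xi _{j},X\rangle _{\mathcal{K}}$. Choose an odd local $G_{j}$ such that $\zeta _{j}\doteq \xi _{j}-G_{j}^{\ast }$ satisfies $\Vert \zeta _{j}\Vert _{\mathcal{K}}\leq \eta /(3\nu )$. By translation invariance,
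\begin{equation*}
\omega (\gamma _{x,j}X)-\omega (\{\chi _{x}(G_{j}),X\})=\langle \zeta _{j},R_{-x}X\rangle _{\mathcal{K}}.
\end{equation*}

Let $f$ be finitely supported. Multiply this identity by $f(x,j)$ and sum over $(x,j)$. By the spectral theorem, the operator $\sum_{x}f(x,j)R_{-x}$ has norm at most $\Vert \hat{f}\Vert _{\infty }$. Since $2\sqrt{2}<3$, we obtain (\ref{annih}).

For general $f$, use the Fej\'{e}r means $f(x,j)\prod_{i}\max \{1-|x_{i}|/N,0\}$. They are finitely supported, their Fourier transforms are bounded by $\Vert \hat{f}\Vert _{\infty }$, and they converge to $f$ in $\mathfrak{h}$ as $N\rightarrow \infty $. The left-hand side of (\ref{annih}) is continuous on $\mathfrak{h}$ by Lemma \ref{lem:odd}.
\end{proof}

\subsection{Mean Ergodic Theorem and Asymptotic Wick Rule\label{sec:erg}}

Unlike (\ref{bgamma}), the anticommutator $\{G(f),B(g)\}$ is not a number. When $f$ and $g$ have spread out, however, it is a space average of even local elements, and ergodicity turns it into a number. We write $f_{t}\doteq \e^{ith}f$.

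\begin{lemma}[Anticommutators at large times]\label{lem:erg}\mbox{}\newline
Let $h$ be dispersive and $\omega $ ergodic. Let $G_{1},\ldots ,G_{2\nu }$ be odd and local, let $f,g\in \mathfrak{h}$ be finitely supported, and put $M_{t}\doteq \{G(f_{t}),B(g_{t})\}$. Then, as $|t|\rightarrow \infty $,
\begin{equation*}
\sup_{\Vert \varphi \Vert \leq 1}\left\Vert [M_{t},B(\varphi )]\right\Vert \rightarrow 0\qquad \text{and}\qquad \left\Vert \pi _{\omega }(M_{t})\Omega _{\omega }-\omega (M_{t})\Omega _{\omega }\right\Vert \rightarrow 0.
\end{equation*}
\end{lemma}

\begin{proof}
\underline{Step 1:} The even local element $F\doteq \{G_{j},\gamma _{y,j^{\prime }}\}$ vanishes for all but finitely many triples $(j,j^{\prime },y)$. Hence $M_{t}$ is a finite sum, over these triples, of elements
\begin{equation*}
F_{t}\doteq \sum_{x\in \Z^{d}}w_{t}(x)\chi _{x}(F),\qquad w_{t}(x)\doteq f_{t}(x,j)\,g_{t}(x+y,j^{\prime }).
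\end{equation*}
It suffices to treat one of them. Note that $\Vert w_{t}\Vert _{\ell ^{1}}\leq \Vert f\Vert \Vert g\Vert $. The functions $W_{t}(q)\doteq \sum_{x}\e^{iq\cdot x}w_{t}(x)$ are therefore uniformly bounded.

Let $\phi $ be the Fourier transform of $\overline{f}$, and let $I_{jj^{\prime }}$ be the matrix unit with indices $j,j^{\prime }$. Since $\overline{f_{t}}=\e^{ith}\overline{f}$, Parseval's identity gives
\begin{equation*}
W_{t}(q)=\int_{\T^{d}}\e^{ik\cdot y}\left\langle \phi (k+q),\,\e^{-ith(k+q)}I_{jj^{\prime }}\e^{ith(k)}\hat{g}(k)\right\rangle _{\mathbb{C}^{2\nu }}\dd k.
\end{equation*}
This is the matrix element of $\e^{-it\mathcal{L}_{q}}$ between the matrix functions $\phi (k+q)\hat{g}(k)^{\ast }$ and $\e^{ik\cdot y}I_{jj^{\prime }}$. By Definition \ref{def:disp} and the Riemann--Lebesgue lemma,
\begin{equation}
\lim_{|t|\rightarrow \infty }W_{t}(q)=0\qquad \text{for every }q\neq 0.  \label{RL}
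\end{equation}

\noindent\underline{Step 2:} By (\ref{RL}), Parseval's identity and dominated convergence, $\Vert w_{t}\Vert _{\ell ^{2}}\rightarrow 0$. Choose a finite $Z$ with $F\in \U_{Z}$. As $F$ is even,
\begin{equation*}
\Vert \lbrack F_{t},B(\varphi )]\Vert \leq 2\Vert F\Vert \sum_{x}|w_{t}(x)|\sum_{\alpha \in \mathfrak{L}_{x+Z}}|\varphi (\alpha )|\leq 4\nu |Z|\,\Vert F\Vert \,\Vert w_{t}\Vert _{\ell ^{2}}\Vert \varphi \Vert .
\end{equation*}
This proves the first assertion.\medskip

\noindent\underline{Step 3:} Write $U_{x}=\int_{\T^{d}}\e^{iq\cdot x}\,\Pi (\dd q)$ with a projection-valued measure $\Pi $. By ergodicity, $\Pi (\{0\})$ is the projection onto $\Omega _{\omega }$. Since $\omega (F_{t})=W_{t}(0)\omega (F)$,
\begin{equation*}
\pi _{\omega }(F_{t})\Omega _{\omega }-\omega (F_{t})\Omega _{\omega }=\int_{\T^{d}\setminus \{0\}}W_{t}(q)\,\Pi (\dd q)\,\pi _{\omega }(F)\Omega _{\omega }.
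\end{equation*}
The limit (\ref{RL}) holds at every $q\neq 0$. Dominated convergence thus shows that this vector tends to zero, whatever the spectral type of $\Pi $.
\end{proof}

\begin{proposition}[Asymptotic Wick rule]\label{prop:wick}\mbox{}\newline
Let $h$ be dispersive and $\omega $ ergodic. Let $m$ be even and $f_{1},\ldots ,f_{m}\in \mathfrak{h}$ finitely supported. Put $B_{l}(t)\doteq \tau _{t}(B(f_{l}))$, and let $X_{l}(t)$ be the product $B_{2}(t)\cdots B_{m}(t)$ with the factor $B_{l}(t)$ removed. Then
\begin{equation*}
\lim_{|t|\rightarrow \infty }\Big( \omega (B_{1}(t)\cdots B_{m}(t))-\sum_{l=2}^{m}(-1)^{l}\omega (B_{1}(t)B_{l}(t))\,\omega (X_{l}(t))\Big) =0.
\end{equation*}
\end{proposition}

\begin{proof}
By homogeneity, assume $\Vert \hat{f}_{l}\Vert _{\infty }\leq 1/\sqrt{2}$ for all $l$. The matrices $\e^{ith(k)}$ are unitary, so the same bound holds for $\e^{ith}f_{l}$, and $\Vert B_{l}(t)\Vert \leq 1$.

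Fix $\eta >0$ and take $G$ from Proposition \ref{prop:annih}. This choice does not depend on $t$. Put $M_{l}(t)\doteq \{G(\e^{ith}f_{1}),B_{l}(t)\}$. By (\ref{annih}) and (\ref{leibniz}), $\omega (B_{1}(t)\cdots B_{m}(t))$ differs by at most $\eta $ from
\begin{equation*}
\sum_{l=2}^{m}(-1)^{l}\,\omega \big( B_{2}(t)\cdots B_{l-1}(t)M_{l}(t)B_{l+1}(t)\cdots B_{m}(t)\big) .
\end{equation*}
The first assertion of Lemma \ref{lem:erg} allows us to move $M_{l}(t)$ to the right end of the product, with an error that vanishes as $|t|\rightarrow \infty $. By the second assertion, the $l$-th expectation value then equals $\omega (M_{l}(t))\,\omega (X_{l}(t))+o(1)$. Finally, (\ref{annih}) with $X=B_{l}(t)$ gives
\begin{equation*}
|\omega (M_{l}(t))-\omega (B_{1}(t)B_{l}(t))|\leq \eta .
\end{equation*}
The modulus of the expression in the proposition therefore has upper limit at most $m\eta $. Since $\eta $ is arbitrary, the limit is zero.
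\end{proof}

\appendix

\section{Entropy of Lattice Fermions\label{app:entropy}}

For states $\omega ,\varrho $, finite $\Lambda $ and self-adjoint $K\in \U_{\Lambda }$,
\begin{equation}
S(\omega _{\Lambda }|\varrho _{\Lambda })\geq \omega (K)-\ln \varrho \left( \e^{K}\right) .  \label{variational}
\end{equation}
Indeed, the relative entropy does not increase under restriction to the commutative algebra generated by $K$ \cite{OP}, and there (\ref{variational}) follows from Jensen's inequality.

\begin{lemma}[Entropy deficit as a relative entropy]\label{lem:pyth}\mbox{}\newline
For any state $\omega $, $\varrho \in \{\omega ^{\qf},\omega ^{\gi}\}$ and finite $\Lambda $,
\begin{equation*}
S(\omega _{\Lambda }|\varrho _{\Lambda })=S(\varrho _{\Lambda })-S(\omega _{\Lambda }).
\end{equation*}
\end{lemma}

\begin{proof}
If $\varrho =\omega ^{\gi}$, diagonalize the matrix $\omega (a_{x,j}^{\ast }a_{y,j^{\prime }})$, $x,y\in \Lambda $. If $\varrho =\omega ^{\qf}$, restrict the real antisymmetric matrix $i(2C_{\omega }-1)$ to $\mathfrak{L}_{\Lambda }$ and bring it to $2\times 2$ blocks by a real orthogonal transformation. In both cases we obtain canonical annihilation operators $c_{1},\ldots ,c_{\nu |\Lambda |}$ generating $\U_{\Lambda }$ such that $\varrho _{\Lambda }$ has the density matrix
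\begin{equation*}
\mathbf{d}=\prod_{i}\left( p_{i}c_{i}^{\ast }c_{i}+(1-p_{i})c_{i}c_{i}^{\ast }\right) ,\qquad p_{i}=\varrho (c_{i}^{\ast }c_{i})=\omega (c_{i}^{\ast }c_{i}).
\end{equation*}
If $p_{i}\in \{0,1\}$, both states are supported in the same eigenspace of $c_{i}^{\ast }c_{i}$. So the support of $\omega _{\Lambda }$ lies in that of $\mathbf{d}$. There, $\ln \mathbf{d}$ is an affine function of the $c_{i}^{\ast }c_{i}$, whence $-\omega (\ln \mathbf{d})=-\varrho (\ln \mathbf{d})=S(\varrho _{\Lambda })$.
\end{proof}

For quasi-free $\varrho $, the numbers $p_{i}$ and $1-p_{i}$ are the eigenvalues of the restriction of $C_{\varrho }$ to $\mathfrak{L}_{\Lambda }$. If moreover $\varrho \in E$, Szeg\H{o}'s first limit theorem for bounded symbols gives the known formula (cf.\ \cite{Fannes})
\begin{equation}
\ent(\varrho )=-\int_{\T^{d}}\mathrm{Tr}\left[ C_{\varrho }(k)\ln C_{\varrho }(k)\right] \dd k.  \label{szego}
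\end{equation}

The last fact goes back to \cite{LR68} for spin systems.

\begin{lemma}[Conservation of the mean entropy at finite times]\label{lem:conserv}\mbox{}\newline
If $h$ has finite range, then $\ent(\omega \circ \tau _{t}^{(\lambda )})=\ent(\omega )$ for all $\omega \in E$ and $t,\lambda \in \R$.
\end{lemma}

\begin{proof}
Tile $\Z^{d}$ by translates of $\Lambda _{l}$. In each box, evolve the restriction of $\omega $ for a time $t$ with the Hamiltonian of that box. Form the product of these even states and average it over translations. The resulting state $\sigma _{l}\in E$ has mean entropy $|\Lambda _{l}|^{-1}S(\omega _{\Lambda _{l}})$ \cite{AM}.

The finite-volume dynamics converges strongly, and the fraction of sites near the boundary of a box tends to zero. Hence $\sigma _{l}\rightarrow \omega \circ \tau _{t}^{(\lambda )}$ as $l\rightarrow \infty $. Upper semicontinuity gives $\ent(\omega \circ \tau _{t}^{(\lambda )})\geq \ent(\omega )$. Applying this to the evolved state and the time $-t$ gives equality.
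\end{proof}

\section{The Fermi Gas in the Continuum\label{app:cont}}

Consider the CAR algebra over $L^{2}(\R^{d})$ with the dynamics $\tau _{t}(a(\varphi ))=a(\e^{-it\Delta }\varphi )$. Let $\omega $ be invariant under all translations of $\R^{d}$. Ergodicity and $\omega ^{\gi}$ are defined as before. If the particle density is finite, the restrictions of $\omega $ and $\omega ^{\gi}$ to cubes are given by density matrices on Fock space, and $\ent$ denotes the limiting entropy per unit volume.

\begin{corollary}[Continuum Fermi gas]\mbox{}\newline
\emph{(i)} If $\omega $ is ergodic, then $\omega \circ \tau _{t}\rightarrow \omega ^{\gi}$ as $|t|\rightarrow \infty $.\newline
\emph{(ii)} Suppose that $\omega $ has finite particle density and that $\omega ^{\gi}$ has finite entropy in the unit cube. Then $\ent(\omega )<\ent(\omega ^{\gi})$ unless $\omega =\omega ^{\gi}$.
\end{corollary}

\begin{proof}
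(i) The GNS space is separable, so the spectral measure of the translations has at most countably many atoms. For all but countably many $\ell >0$, the lattice $(2\pi /\ell )\Z^{d}$ contains no atom other than $0$. For these $\ell $, the state $\omega $ is ergodic under $\ell \Z^{d}$.

The functions with Fourier support in $[-\pi /\ell ,\pi /\ell ]^{d}$ form a subspace that is invariant under $\e^{-it\Delta }$. By the sampling theorem, it has an orthonormal basis consisting of the $\ell \Z^{d}$-translates of one function. It thus generates a copy of $\U$ with $\nu =1$, on which $\omega $ is ergodic and the dispersion relation is $|k|^{2}/\ell ^{2}$, $k\in \lbrack -\pi ,\pi )^{d}$.

This dispersion relation is non-resonant: the first function in (\ref{nonres}) is piecewise affine with non-zero gradient, and the second is piecewise quadratic with positive definite Hessian. Theorem \ref{thm:approach} gives the convergence on this subalgebra. Along a sequence $\ell \downarrow 0$, the subalgebras increase and have a dense union.

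(ii) By subadditivity, $\omega ^{\gi}$ has finite entropy in every cube of integer side. The proof of Lemma \ref{lem:pyth} applies in such a cube, with infinitely many modes $c_{i}$, by monotone convergence. The relative entropy per unit volume therefore tends to $\ent(\omega ^{\gi})-\ent(\omega )\geq 0$. Suppose that this difference vanishes.

Take the first $\nu $ vectors of an orthonormal basis of $L^{2}([0,1]^{d})$. Their $\Z^{d}$-translates generate a copy of $\U$. Restriction to it does not increase relative entropies, so Theorem \ref{thm:transport} shows that $\omega $ and $\omega ^{\gi}$ agree on it. As $\nu \rightarrow \infty $, these subalgebras have a dense union. Hence $\omega =\omega ^{\gi}$.
\end{proof}

\end{document}
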